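# Exact Surjectivity Criteria for Representations over Complete Local Rings

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $G$ be a reductive group scheme over a complete noetherian local ring $R$ with finite residue field $k$. We determine all ideals $I$ of $R$ such that no proper closed subgroup of $G(R)$ surjects onto $G(R/I)$. We also compute the intersection of the Frattini subgroup of $G(R)$ with $\mathrm{Ker}(G(R)\to G(k))$. There is no restriction on $G$, on $k$, or on the dimension or ramification of $R$.

## §1. Introduction

Let $R$ be a complete noetherian local ring with maximal ideal $\mathfrak m$ and residue field $k=\mathbb F_q$ of characteristic $p$. It is an algebra over the Witt ring $W:=W(k)$. Let $G$ be a reductive group scheme over $R$, with connected fibres. Abelian varieties, Drinfeld modules and $p$-adic families of modular forms give continuous Galois representations $\rho$ with values in such groups $G(R)$. One wants to read off the surjectivity of $\rho$ from the smallest possible quotient of $G(R)$.

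Vasiu [17, Th. 1.3] studied this for $R=W$ and $G$ semisimple, assuming that $p$ does not divide the degree $c(G)$ of the simply connected cover. He gave conditions under which surjectivity mod $p$ is enough. Here we give necessary and sufficient conditions for all $R$ and all $G$.

**1.1. The problem.** For an ideal $I\subset\mathfrak m$ put $G(I):=\mathrm{Ker}(G(R)\to G(R/I))$. We call $I$ *detecting* if $G(R)$ is its only closed subgroup that surjects onto $G(R/I)$. Equivalently, $G(I)$ lies in the Frattini subgroup $\mathrm{Frat}(G(R))$. The problem is to find all detecting ideals.

**1.2. The ideals $J_i$.** The group $G$ comes from a quasi-split group over $W$, also denoted by $G$. Let $T$ be a maximal torus of a Borel subgroup. Let $G^{sc}\to G$ be the simply connected cover of the derived group, and let $T^{sc}$ be the inverse image of $T$. We have
$$G^{sc}=\prod_i \mathrm{Res}_{W(k_i)/W}\,G_i,$$
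with $G_i$ simply connected and absolutely almost simple over $W(k_i)$. Put $q_i:=|k_i|$.

We call $G_i$ *exceptional* if it is

- $SL_2$ with $q_i\in\{2,3,4\}$, or
- $SL_3$, $SU_3$, $SL_4$, $SU_4$, $Spin_7$, split $Spin_8$, or of Dynkin type $\mathsf G_2$, with $q_i=2$.

We call $G_i$ a *symplectic factor* if $p=2$, $G_i=Sp_{2n}$ with $n\ge1$, and $\mathrm{Res}\,G_i$ maps isomorphically onto a direct factor of $G$.

Let $\mathfrak m^{[2]}$ be the ideal generated by the squares of the elements of $\mathfrak m$. Define $J_i$ by the following table.

| $G_i$ | $J_i$ |
|---|---|
| not a symplectic factor, not exceptional | $\mathfrak m^2+pR$ |
| not a symplectic factor, exceptional | $\mathfrak m^2$ |
| symplectic factor, not exceptional | $\mathfrak m^{[2]}+2R$ |
| symplectic factor $SL_2$, $q_i=4$ | $\mathfrak m^{[2]}+2\mathfrak m$ |
| symplectic factor $SL_2$, $q_i=2$ | $\mathfrak m\,\mathfrak m^{[2]}+2\mathfrak m$ |

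**1.3. Main Theorem.** *An ideal $I\subset\mathfrak m$ is detecting iff the following two conditions hold:*

**a)** *$I\subset J_i$ for all $i$;*

**b)** *$T(I)\subset T(\mathfrak m)^p\cdot\mathrm{Im}(T^{sc}(\mathfrak m)\to T(\mathfrak m))$.*

Condition b) is automatic if $G$ is semisimple and $p\nmid c(G)$. For every other split $G$ it says that $1+I\subset(1+\mathfrak m)^p$, since $T(\mathfrak m)=X_*(T)\otimes(1+\mathfrak m)$.

One can also allow arbitrary quotients of $G(R)$. Let $L_i$ be the simple quotient of the adjoint representation of $G_i$ over $k_i$ (see 3.1). Let $P_i$ be the weight lattice of $G_i$, and let $Y_i\subset P_i$ be spanned by the long roots. Choosing one geometric simple factor of $\mathrm{Res}\,G_i$, we also view $Y_i$ inside $X^*(T)$. Put
$$S:=\{i\mid Y_i\cap pP_i\subset pX^*(T)\}\ \cup\ \{i\mid G_i=SL_2,\ q_i=2\}.$$
In §5 we construct, for each $i\in S$, an explicit $G(R)$-equivariant epimorphism
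$$\theta_i:G(\mathfrak m)\to L_i\otimes_k\mathfrak m/J_i .$$

**1.4. Theorem.** *Let $K$ be a closed subgroup of $G(R)$ surjecting onto $G(k)$. Then $K=G(R)$ iff no non-zero continuous homomorphism $G(R)\to\mathbb F_p$ vanishes on $K$ and each $\theta_i$, $i\in S$, is surjective on $K\cap G(\mathfrak m)$. Moreover, $\mathrm{Frat}(G(R))\cap G(\mathfrak m)$ is the common kernel in $G(\mathfrak m)$ of these homomorphisms and of the $\theta_i$.*

**1.5. Examples.** **1)** Let $R=W$. Then $pW$ is detecting iff $G$ is semisimple, $p\nmid c(G)$, and no $G_i$ is exceptional.

**2)** Let $R$ be a discrete valuation ring with $p\in\mathfrak m^2$. Let $G$ be simply connected and absolutely almost simple. The largest detecting ideal is $\mathfrak m^2$, except for $SL_2$ with $q=2$, where it is $\mathfrak m^3$.

**3)** Let $p=2$, let $R$ be $W[[t_1,\dots,t_d]]$ or $k[[t_1,\dots,t_d]]$, and let $G=Sp_{2n}$ with $n\ge2$. Then $\mathfrak m^s$ is detecting iff $s>d$. So no fixed power of $\mathfrak m$ works for all rings.

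**1.6. Earlier work.** For $R=W$ the subject begins with Serre's lemma on $SL_2(\mathbb Z_p)$ [15, Ch. IV]. Split groups were treated by Weigel [19, Th. B] outside some small cases. For $SL_n$ and $Sp_{2n}$ over $\mathbb Z_p$ see also [6, Th. 2.5] and [12].

The exceptions listed in [17, 1.3 d)] and [18, 2.2.5] omit $SL_4$, $Spin_7$ and $Spin_8$ over $\mathbb Z_2$, and those statements fail for these three groups (see 4.6). The case of $SL_4$ appears in [6]. Rains [14, §6] has recently returned to Vasiu's method for simply connected simple groups, with a simpler and more general reduction to subgroups. We claim no priority for 1.5 1). We prove it in full because we need the exact list.

For general $R$, after Boston [3] and Manoharmayum [13], the closest work is that of Arias-de-Reyna and Böckle [2, Th. 1.1]. They take $G$ absolutely simple and $p\ge5$, with $p\nmid n+1$ in type $\mathsf A_n$ and $q\neq5$ in types $\mathsf A_1$ and $\mathsf C_n$. They show that every closed subgroup surjecting onto $G(k)$ is conjugate to $G(A)$ for a closed subring $A$. In that range this implies 1.3. It also describes the non-maximal subgroups, which we do not attempt.

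They obtain further cases for small $p$, under cohomological hypotheses and hypotheses on the Lie algebra. The latter exclude types $\mathsf A_1,\mathsf B_n,\mathsf C_n,\mathsf F_4$ for $p=2$ and type $\mathsf G_2$ for $p=3$. Theorems 1.3 and 1.4 need no such hypotheses. Examples 2) and 3) show that the answer takes a different form once they are dropped.

**1.7. On the proofs.** Maximal subgroups surjecting onto $G(k)$ come from equivariant homomorphisms of $G(\mathfrak m)$ to simple modules whose obstruction class vanishes (2.2). We list all equivariant homomorphisms in §5, using the results of §3 on Lie algebras. For a non-trivial module, the obstruction is a scalar multiple of a class defined over a Witt ring. In §4 we decide when that class is zero.

## §2. Preliminaries

We fix conventions in 2.1, translate the problem into cohomology in 2.2, and split off the symplectic factors in 2.3.

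**2.1. Notations and conventions.** The ideals $J_i$ are open, and all groups involved are compact. So it suffices to prove 1.3 and 1.4 for the rings $R/\mathfrak m^s$ with $s$ large. *From now on $R$ is finite.*

We use the structure theory of [5]. Put $W_s:=W/p^sW$. The Lie algebras of the special fibres of $G,T,G^{sc},T^{sc},G_i$ are $\mathfrak g,\mathfrak t,\mathfrak g^{sc},\mathfrak t^{sc},\mathfrak g_i$. Let $\Phi$ be the absolute root system, with the notation of [4]. In a simply laced component all roots count as long. We regard $\mathsf A_1$ as $\mathsf C_1$ and $\mathsf B_2$ as $\mathsf C_2$. We write $x_\alpha(t)$, $e_\alpha$ and $h_\alpha=[e_\alpha,e_{-\alpha}]$ for root elements and Chevalley basis vectors. Let $U$ and $U^-$ be the unipotent radicals of the chosen Borel subgroup and of its opposite.

We have $G(\mathfrak m^j)/G(\mathfrak m^{j+1})=\mathfrak g\otimes_k\mathfrak m^j/\mathfrak m^{j+1}$, and commutators induce Lie brackets on these quotients. The big cell gives $G(I)=U^-(I)T(I)U(I)$ for $I\subset\mathfrak m$.

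Let $G(R)'$ and $G(I)'$ be the images of $G^{sc}(R)$ and $G^{sc}(I)$ in $G(R)$. Then
$$G(I)=G(I)'\,T(I),\qquad G(R)=G(R)'\,T(R),\qquad [G(R),G(I)]\subset G(I)'.\tag{1}$$
The second relation uses the Bruhat decomposition of $G(k)$. The third holds because the commutator morphism of $G$ lifts to $G^{sc}$.

Thus $G(R)/G(R)'=T(R)/\mathrm{Im}\,T^{sc}(R)$. Since $T(R)=T(k)\times T(\mathfrak m)$, we get an epimorphism
$$\delta:G(R)\to T(\mathfrak m)/\big(T(\mathfrak m)^p\cdot\mathrm{Im}\,T^{sc}(\mathfrak m)\big).$$
Condition 1.3 b) says that $\delta$ kills $G(I)$.

**2.2. Extendable homomorphisms.** Let $X$ be a finite group, $P$ a normal $p$-subgroup, and $M$ an $\mathbb F_p[X/P]$-module. Every simple $\mathbb F_p[X]$-module is of this kind. We call an $X$-equivariant homomorphism $f:P\to M$ *extendable* if it is the restriction of a $1$-cocycle $X\to M$.

By the inflation–restriction sequence, $f$ is extendable iff its transgression $o(f)\in H^2(X/P,M)$ vanishes. This class is natural in $(X,P)$ and in $M$. The following fact is classical.

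**2.2.1. Lemma.** *The maximal subgroups of $X$ not containing $P$ are the zero sets of the cocycles $c:X\to M$ with $M$ simple and $c|_P\ne0$. So $\mathrm{Frat}(X)\cap P$ is the common kernel of the extendable homomorphisms from $P$ to simple modules.*

*Proof:* For such a cocycle $c$ we have $c(P)=M$. Its zero set $K$ is a subgroup with $KP=X$ and $P/(K\cap P)\cong M$. So $K$ is maximal.

Conversely, let $K$ be maximal with $KP=X$. It contains $\mathrm{Frat}(P)$. Hence $K\cap P$ is normal in $X$, and $M:=P/(K\cap P)$ is a simple module. The map sending $u\kappa$ to the class of $u$, for $u\in P$ and $\kappa\in K$, is a cocycle with zero set $K$. ∎

**2.3. Lemma.** *The group $G$ is the product of the Weil restrictions of its symplectic factors and of a reductive group without symplectic factors. If $G$ has no symplectic factor, then $d\alpha\ne0$ on $\mathfrak t\otimes\bar k$ for every root $\alpha$.*

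*Proof:* Suppose $\alpha\in pX^*(T)$. Pairing with coroots shows that $p=2$ and that $\alpha$ is long in a component of type $\mathsf C_n$. All Weyl and Galois conjugates of $\alpha$ are then divisible by $2$.

Let $\beta$ run through the positive roots divisible by $2$. The characters $\beta/2$ and the coroots $\beta^\vee$ form dual families, and the $\beta^\vee$ are a basis of the coroot lattice of the components concerned. So these components split off from the root datum, Galois equivariantly, as a simply connected direct summand. Conversely, the long roots of a symplectic factor are divisible by $2$. ∎

## §3. Adjoint representations

In 3.1 and 3.2 the group $G$ is simply connected and absolutely almost simple, and we find the simple quotients of $\mathfrak g$ under $G(k)$. This overlaps with [9] and [17, §3], but we include a short proof. In 3.3 we return to reductive groups and interpret the set $S$.

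**3.1. The module $L$.** We call $G$ *special* if $p=2$ and its type is $\mathsf B_n$ ($n\ge3$), $\mathsf C_n$ ($n\ge1$) or $\mathsf F_4$, or if $p=3$ and its type is $\mathsf G_2$. Special groups are split. Let $\varpi$ be the highest root.

Let $\mathfrak n\subset\mathfrak g$ be the subspace which, over $\bar k$, is spanned by
$$\{h\in\mathfrak t\mid d\alpha(h)=0\text{ for all long }\alpha\}$$
and, when $G$ is special, by the short root spaces. We use two known results.

**i)** The space $\mathfrak n$ is stable under the adjoint group, and $L:=\mathfrak g/\mathfrak n$ is the absolutely simple module of highest weight $\varpi$ ([9], [10, 0.13]). If $G$ is not special, then it acts trivially on $\mathfrak n$, and $\mathfrak n=0$ unless $G$ is simply laced of rank at least $2$. In type $\mathsf C_n$ with $p=2$, the module $L$ is the Frobenius twist of the standard module.

**ii)** Let $q=p^r$ and let $\lambda\neq0$ be a $p$-restricted dominant weight. The simple modules $L(p^j\lambda)$, $0\le j<r$, remain simple and pairwise non-isomorphic over $\bar k[G(k)]$. In each of them the $U(k)$-fixed vectors form the highest weight line ([16], [7, 2.8]).

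It follows that $L$ is a non-trivial simple $\mathbb F_p[G(k)]$-module with endomorphism ring $k$. Let $\pi:\mathfrak g\to L$ be the projection.

The grading $\mathfrak g=\bigoplus_j\mathfrak g(j)$ by the height of roots is defined over $k$. An element $u\in U(k)$ has a component $\bar u\in\mathfrak g(1)$, and by Lang's theorem every element of $\mathfrak g(1)$ arises this way. For $Z\in\mathfrak g(j)$ we have
$$(u-1)Z=[\bar u,Z]+\text{terms of height}>j+1.\tag{2}$$

**3.2. Proposition.** *Let $\psi:\mathfrak g\to M$ be an epimorphism onto a simple $\mathbb F_p[G(k)]$-module. Then $\mathrm{Ker}\,\psi=\mathfrak n$, unless $G=SL_2$, $q=2$ and $M$ is trivial.*

*Proof:* Suppose $\psi(\mathfrak n)\neq0$. Then $M$ is a composition factor of $\mathfrak n$.

Assume first that $G$ is not special. Then it is simply laced of rank at least $2$, and $M=\mathbb F_p$. Write $\psi=\mathrm{Tr}_{k/\mathbb F_p}\circ\ell$, with $\ell$ a $G(k)$-invariant $k$-linear form. Let $j$ be maximal with $\ell(\mathfrak g(j))\ne0$. Passing to the opposite Borel subgroup if necessary, we can assume $j\ge0$.

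By (2), $\ell$ kills $[\mathfrak g(1),\mathfrak g(j-1)]$. But this space equals $\mathfrak g(j)$. For $j=0$ this is because the simple coroots span $\mathfrak t$. For $j=1$ it is because all $d\alpha$ are non-zero. For $j\ge2$ it is because the structure constants are $\pm1$. This is a contradiction.

Now let $G$ be special. If its rank is at least $2$, choose $\beta$ long and $\gamma$ short with $\langle\beta,\gamma^\vee\rangle=-p$. For $s,t\in k$ we have
$$(x_\gamma(t)-1)\,se_\beta=\sum_{j=1}^p\pm st^je_{\beta+j\gamma},\tag{3}$$
where only the last root is long. Taking $t=\pm1$ and using the Weyl group, we see that the submodule generated by $ke_\varpi$ contains all root spaces. This is clear in rank $1$. The submodule also contains $\mathfrak t$, because $(x_\alpha(1)-1)e_{-\alpha}=h_\alpha-e_\alpha$. Hence $\psi(ke_\varpi)\neq0$.

The non-zero weights of $\mathfrak n$ are short roots. So if $M$ is non-trivial, it is the simple module whose highest weight is the highest short root. That weight is fundamental, and it is attached to a simple root $\alpha$ orthogonal to $\varpi$. The space $ke_\varpi$ is fixed pointwise by $U(k)$ and by $x_{-\alpha}(1)$. By 3.1 ii), no non-zero vector of $M$ is fixed by both. So $M$ is trivial.

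It follows that $\psi$ kills $(x_\alpha(1)-1)\mathfrak t$, which equals $ke_\alpha$ whenever $d\alpha\ne0$. Therefore $d\varpi=0$, that is, $p=2$ and the type is $\mathsf C_n$. If $n\ge2$, then $\psi$ kills the short root spaces, hence also the long ones by (3). If $n=1$ and $q>2$, then $ke_\varpi=(\tau-1)ke_\varpi$ for a suitable $\tau\in T(k)$, so $\psi$ kills it. Only $n=1$, $q=2$ remains. ∎

**3.3. Reductive groups.** Let $G$ be reductive, and let $\pi_i:\mathfrak g^{sc}\to\mathfrak g_i\to L_i$ be the projection. An *extension* of $\pi_i$ is an additive $G^{sc}(k)$-equivariant map $\tilde\pi_i:\mathfrak g\to L_i$ whose composite with $\mathfrak g^{sc}\to\mathfrak g$ is $\pi_i$.

The group $G^{sc}(k)$ acts trivially on the cokernel of $\mathfrak g^{sc}\to\mathfrak g$, and it fixes no non-zero vector of $L_i$. So an equivariant map $\mathfrak g\to L_i$ is determined by its composite with $\mathfrak g^{sc}\to\mathfrak g$. In particular an extension is unique. By uniqueness it is $k$-linear and $G(k)$-equivariant.

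**3.3.1. Proposition.** *The map $\pi_i$ has an extension iff $i\in S$.*

*Proof:* This is a question of $k$-linear algebra. So we may extend scalars to $\bar k$ and replace $L_i$ by the summand $L$ belonging to one geometric simple factor. Let $\pi:\mathfrak g^{sc}\to L$ be the projection. All roots below belong to this factor. By duality, the inclusion $Y_i\cap pP_i\subset pX^*(T)$ is equivalent to the following condition:

$(*)$ for each $h\in\mathfrak t$ there is $h'\in\mathfrak t^{sc}$ with $d\alpha(h)=d\alpha(h')$ for all long $\alpha$.

Assume $(*)$. Put $\tilde\pi(h):=\pi(h')$, and let $\tilde\pi$ agree with $\pi$ on all root spaces. This is well defined by the description of $\mathfrak n$. The equality in $(*)$ holds for every $\alpha$ with $\pi(e_\alpha)\ne0$, because in the non-special case $Y_i$ has index prime to $p$ in the root lattice. Equivariance now follows from $x_\alpha(t)h=h-t\,d\alpha(h)e_\alpha$.

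If $G_i=SL_2$ and $q_i=2$, the formula $\tilde\pi(h):=d\alpha(h)\,\pi(e_\alpha+e_{-\alpha})$ defines an extension, as one checks on the generators $x_{\pm\alpha}(1)$.

Conversely, let $\tilde\pi$ be an extension, and assume $(G_i,q_i)\ne(SL_2,2)$. We prove $(*)$. It is automatic if $p\nmid[P_i:Y_i]$, and this leaves three cases. Put $y:=\tilde\pi(h)$. Then $(u-1)y=\pi((u-1)h)$ for all $u$ in $U(k)$ or $U^-(k)$.

*Case 1: $G_i$ is simply laced of rank at least $2$.* Suppose the lowest non-zero homogeneous component $y_j$ of $y$ has height $j<0$. By (2) it is killed by the simple root vectors, hence by all $e_\beta$ with $\beta>0$. For $\beta$ of height $-j$, the vector $[e_\beta,y_j]$ is $\pi(h_\beta)\ne0$ times the coefficient of $\pi(e_{-\beta})$ in $y_j$. So $y_j=0$, a contradiction. By symmetry $y$ has height $0$, say $y=\pi(h')$. The terms of height $1$ then give $d\alpha(h)=d\alpha(h')$ for all simple $\alpha$.

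*Case 2: $G_i$ is special, not of type $\mathsf C_n$.* For long $\alpha$ we have $(x_\alpha(1)-1)y=-d\alpha(h)\pi(e_\alpha)$. Suppose $y$ has a non-zero component of weight $\beta\ne0$. Choose $\alpha$ long with $\langle\beta,\alpha^\vee\rangle=-1$. The left side then has a non-zero component of weight $\alpha+\beta$, which is impossible. So $y=\pi(h')$, and $(*)$ follows.

*Case 3: $p=2$ and $G_i$ is of type $\mathsf C_n$.* Write $y=\sum y_\beta\,\pi(e_\beta)$, the sum being over the long roots. For long $\alpha$ and all $t\in k_i$ we get $t^2y_{-\alpha}=t\,d\alpha(h)$. If $q_i>2$, this forces $d\alpha(h)=0$. If $n\ge2$, then $y$ is fixed by $x_\gamma(1)$ for all short $\gamma$. So $y=0$, and again $d\alpha(h)=0$. ∎

## §4. The Witt ring

In this section $G$ is simply connected and absolutely almost simple over $W$. We identify $\mathfrak g$ with $\mathrm{Ker}(G(W_2)\to G(k))$ and put
$$\bar\gamma_G:=o(\pi)\in H^2(G(k),L).$$
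Up to sign, this is the image of the class $\gamma_G$ of [17, 4.1.3].

**4.1. Theorem.** *We have $\bar\gamma_G=0$ iff $G$ is exceptional.*

We prove "only if" in 4.2 to 4.5 and "if" in 4.6. The computations in 4.2 and the rank one case of 4.3 adapt [17, 4.4.1, 4.4.3]. Lemma 4.4.1 is a variant of [17, 4.3.4]; compare also [14, Prop. 6.10].

In 4.2 and 4.3, let $c:G(W_2)\to L$ be a cocycle extending $\pi$. We write $e_\alpha$ for $\pi(e_\alpha)$. For $u\in U(W_2)$, let $b(u)$ be the coefficient of $e_{-\varpi}$ in $c(u)$. This coefficient is a $U$-invariant linear form on $L$, so $b$ is a homomorphism. It factors through $U(k)$.

Let $x:=x_\varpi(\tilde t)$, where $\tilde t\in W_2$ lifts $t\in k$. The cocycle relation gives
$$te_\varpi=c(x^p)=(x-1)^{p-1}c(x).\tag{4}$$

**4.2. Odd $p$.** We have $(x-1)^3=0$ on $\mathfrak g$, so (4) forces $p=3$. Comparing the coefficients of $e_\varpi$ in (4), we get
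$$b(x_\varpi(t))=t^{-1}\qquad(t\in k^*).\tag{5}$$
For $t\ne0,-1$, additivity gives $(1+t)^{-1}=1+t^{-1}$, that is, $t^2+t+1=0$. Hence $q=3$.

Suppose the rank is at least $2$. Then $\varpi$ is the sum of a simple root and a positive root, with structure constant $\pm1$ or $\pm2$. So the bracket $\mathfrak g(1)\times\mathfrak g(m-1)\to\mathfrak g(m)$ is non-zero, where $m$ is the height of $\varpi$. Therefore some $x_\varpi(t)$ with $t\neq0$ is a commutator in $U(k)$. This contradicts (5). So $G=SL_2$.

**4.3. Type $\mathsf C_n$ with $p=2$.** Let $n=1$. In $L$ we have $(x-1)e_{-\varpi}=t^2e_\varpi$, so (5) holds again. Thus $t^2+t+1=0$ for all $t\ne0,1$, and $q\le4$.

We also record that, for every even $q$,
$$\text{the identity of }\mathfrak{sl}_2(k)\text{ does not extend to a cocycle on }SL_2(W_2).\tag{6}$$
Indeed, the analogue of (4) with $t=1$ would put $e_\varpi$ in $(x-1)\mathfrak{sl}_2(k)=k(h_\varpi+e_\varpi)$.

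Let $n\ge2$. For a unimodular vector $v\in W_2^{2n}$, let $\tau_v$ be the transvection $z\mapsto z+\langle z,v\rangle v$. Let $\hat v\in L=k^{2n}$ be obtained by reducing and squaring the coordinates of $v$. Then $c(\tau_v^2)=\hat v$, and $(\tau_v-1)y=\langle y,\hat v\rangle\hat v$ for $y\in L$. So $\langle c(\tau_v),\hat v\rangle=1$.

Choose $w$ with $\langle v,w\rangle=0$ such that $\hat v,\hat w$ are independent. Since $\tau_v$ and $\tau_w$ commute,
$$(\tau_v-1)c(\tau_w)=(\tau_w-1)c(\tau_v).$$
The two sides lie on different lines, so $\langle c(\tau_v),\hat w\rangle=0$. The same holds with $v+w$ in place of $w$. Adding, we get $\langle c(\tau_v),\hat v\rangle=0$, a contradiction. So $\bar\gamma_G\ne0$.

**4.4. Subgroups.** Let $\phi$ be the diagram automorphism of $\Phi$ given by Frobenius, and let $w$ be in the Weyl group. Let $\Psi$ be a non-empty set of long roots with $\Phi\cap\mathbb Z\Psi=\Psi$. Assume that $w\phi$ preserves $\Psi$ and permutes its $d$ irreducible components transitively.

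By Lang's theorem, $G_k$ has a maximal torus on whose roots Frobenius acts as $w\phi$. This torus lifts to $W$. With respect to it, $\Psi$ defines a semisimple subgroup of $G$ [5, Exp. XXII, 5.4.7, 5.10.1]. The simply connected cover of this subgroup is $\mathrm{Res}_{W(l)/W}H$, where $[l:k]=d$ and $H$ is absolutely almost simple.

Put $\mathfrak h:=\mathrm{Lie}(H_l)$, and let $N$ be the image of $\mathfrak h$ in $L$. Let $L'\supset N$ be the sum of the weight spaces of $L$ with weights in $\mathbb Z\Psi$. It is defined over $k$.

**4.4.1. Key Lemma.** *Assume that $\bar\gamma_G=0$, and that $H(l)$ is perfect or $N=L'$. Then $\mathfrak h\to N$ extends to a cocycle on $H(W_2(l))$. In particular, $\bar\gamma_H=0$.*

*Proof:* The remaining weight spaces give an $H(l)$-stable complement to $L'$ in $L$. Pull back a cocycle extending $\pi$ to $H(W_2(l))$ and project it to $L'$. The result $c'$ extends $\mathfrak h\to N$.

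The only weight of $L'/N$ is $0$, so $H(l)$ acts trivially on it. Hence $c'$ mod $N$ is a homomorphism $H(l)\to L'/N$. It is zero by hypothesis, so $c'$ has values in $N$.

The roots of $\Psi$ are long. So the kernel of $\mathfrak h\to N$ lies in the zero weight space and is killed by $d\beta$ for all $\beta\in\Psi$. Thus the projection of $\mathfrak h$ onto its simple quotient of 3.1 factors through $N$. ∎

**4.5. The other types with $p=2$.** Let $\beta_1,\dots,\beta_d$ be orthogonal long roots such that some $w\phi$ permutes the pairs $\pm\beta_j$ cyclically. Comparing lengths shows that $\Psi:=\{\pm\beta_j\}$ satisfies $\Phi\cap\mathbb Z\Psi=\Psi$. Here $H=SL_2$, and $SL_2(l)$ is perfect if $|l|\ge4$. By 4.4.1, 4.3 and (6), we have $\bar\gamma_G\ne0$ in each of the following two situations:

- **(A)** $q^d\ge8$;
- **(B)** $q^d=4$ and the $\pi(h_{\beta_j})$ are linearly independent, so that $\mathfrak h\cong N$.

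Let $G$ be non-exceptional and not of type $\mathsf C_n$. If $q\ge4$, take $d=1$ and $\beta_1=\varpi$. Some long root pairs to $1$ with $\varpi^\vee$, so $\pi(h_\varpi)\ne0$. Hence (A) or (B) holds. If $q=2$, there are three cases.

*Case 1: $\Phi$ is $\mathsf A_n$ ($n\ge4$), $\mathsf B_n$ or $\mathsf D_n$ ($n\ge5$), or $\mathsf E_n$.* The long roots contain a subsystem $\{\varepsilon_a-\varepsilon_b\mid 1\le a\ne b\le5\}$ of type $\mathsf A_4$, which we take to be the standard one in the classical types. Put $\beta_1=\varepsilon_1-\varepsilon_2$ and $\beta_2=\varepsilon_3-\varepsilon_4$.

Some $w\phi$ fixes both roots up to sign. Indeed, take $1$ for split groups, $-1$ for ${}^2\mathsf A_n$ and ${}^2\mathsf E_6$, and the sign change of $\varepsilon_n$ for ${}^2\mathsf D_n$. Multiplying it by the permutation $(13)(24)$, we get an element that interchanges the two pairs. The long roots $\varepsilon_1-\varepsilon_5$ and $\varepsilon_3-\varepsilon_5$ are dual to $\beta_1^\vee$ and $\beta_2^\vee$. So (B) holds.

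*Case 2: $\mathsf B_4$, $\mathsf F_4$ or ${}^2\mathsf D_4$.* The signed permutation $\varepsilon_1\leftrightarrow\varepsilon_3$, $\varepsilon_2\mapsto\varepsilon_4\mapsto-\varepsilon_2$ is of the form $w\phi$. It permutes $\varepsilon_1+\varepsilon_2$, $\varepsilon_3+\varepsilon_4$, $\varepsilon_1-\varepsilon_2$, $\varepsilon_3-\varepsilon_4$ cyclically. So (A) holds with $d=4$.

*Case 3: ${}^3\mathsf D_4$.* The three outer simple roots give (A) with $d=3$.

**4.6. The exceptional groups.** For $SL_2$ with $q=2$ the module $L$ is projective, so $\bar\gamma_G=0$.

Suppose that a subgroup $F\subset G(W)$ surjects onto $G(k)$ with kernel central in $G(W)$. This kernel maps to $L^{G(k)}=0$. So the image of $F$ is a complement to $L$ in $G(W_2)/\mathfrak n$, and $\bar\gamma_G=0$.

For $SL_2(\mathbb Z_3)$ we take the $24$ units of the Hurwitz order. For type $\mathsf G_2$ over $\mathbb Z_2$ we take the automorphism group of Coxeter's integral octonions, which maps isomorphically onto $G(\mathbb F_2)$ [8, §4].

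Next, let $\Lambda$ be the root lattice $\mathsf A_4$, $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$, with the quadratic form $Q(z)=(z,z)/2$. (For the last two compare [8].) Its Gram determinant is $5$, $3$, $2$ or $1$. So $Spin(\Lambda\otimes\mathbb Z_2,Q)$ is semisimple over $\mathbb Z_2$. It is, respectively,
$$\mathrm{Res}_{W(\mathbb F_4)/\mathbb Z_2}SL_2,\qquad SU_4,\qquad Spin_7,\qquad\text{split }Spin_8 .$$
The Weyl group of $\Lambda$ maps onto the orthogonal group of $(\Lambda/2\Lambda,Q)$, with kernel contained in $\{\pm1\}$. See [4, Ch. VI, §4, Exercises 1–3] for the types $\mathsf E_n$. For $\mathsf A_4$ this is the isomorphism $S_5\cong O_4^-(\mathbb F_2)$.

Roots have $Q=1$. Hence the products of an even number of roots in the Clifford algebra form a subgroup $F$ of the spin group, and $F$ maps onto the rotation subgroup of the Weyl group. The map $Spin(\mathbb F_2)\to SO(\mathbb F_2)$ is bijective, where $SO$ is the connected semisimple group. So $F$ surjects onto $Spin(\mathbb F_2)$ with central kernel. This settles these four groups.

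Finally, we apply 4.4.1 to split $Spin_8$ over $\mathbb Z_2$. With $w=1$ and $\Psi$ of type $\mathsf A_3$ or $\mathsf A_2$, we get $SL_4$ and $SL_3$, whose groups of $\mathbb F_2$-points are perfect. With $w=-1$ and $\Psi$ of type $\mathsf A_2$, we get $SU_3$. In that case $\mathfrak h$ is simple, so $\dim N=8$. The zero weight space of $L$ has dimension $2$, so $\dim L'=8$ and $N=L'$. Theorem 4.1 is proved. ∎

## §5. Arbitrary local rings

We now list the extendable homomorphisms for $X=G(R)$ and $P=G(\mathfrak m)$. Symplectic factors are treated in 5.1, and groups without them in 5.2. The theorems of §1 follow in 5.3.

**5.1. Symplectic groups.** Let $p=2$ and $G=Sp_{2n}$, for the orthogonal sum $\omega$ of $n$ standard symplectic planes. Let $J$ be its ideal from 1.2. Put
$$J^0:=\mathfrak m\,\mathfrak m^{[2]}+2\mathfrak m\ \text{ if }(n,q)=(1,2),\qquad J^0:=\mathfrak m^{[2]}+2\mathfrak m\ \text{ otherwise}.$$
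Then $\mathfrak m/J^0$ is a vector space over $W/2W=k$. We have $J=J^0$ if $G$ is exceptional, and $J=J^0+2W$ otherwise.

We realize $L$ as the space of columns $k^{2n}$. An element $g$ acts through the matrix $g^{(2)}$ whose entries are the squares of those of $g$. Let $v,v'\in L$ be the basis vectors of the first plane, normalized by $v=\pi(e_\varpi)$. In the $SL_2$ of this plane put
$$x(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad h(u)=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.$$
For $a\in\mathfrak m$ and $u=1+a$ we have
$$y(-1)\,x(a)\,y(1)=y(-a/u)\,h(u)\,x(a/u).\tag{7}$$

**5.1.1. Lemma.** *For every ideal $I\subset\mathfrak m$, the group $G(I)$ is the normal closure of $x(I)$ in $G(R)$.*

*Proof:* The normal closure contains $x_\beta(I)$ for all long $\beta$. For $\beta,\gamma$ as in (3) we have $[x_\beta(a),x_\gamma(1)]=x_{\beta+\gamma}(\pm a)\,x_{\beta+2\gamma}(\pm a)$, which gives the short roots. Formula (7), applied in each plane, gives $T(I)$. ∎

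The map in the next proposition is modelled on the one that defines Igusa's theta groups [11]. The special role of long root parameters over local rings of residue characteristic $2$ is known from Abe [1].

**5.1.2. Proposition.** **a)** *There is an equivariant homomorphism $\theta:G(\mathfrak m)\to L\otimes_k\mathfrak m/J^0$ with $\theta(x(a))=v\otimes a$. It maps $G(I)$ onto $L\otimes(I+J^0)/J^0$.*

**b)** *Let $f:G(\mathfrak m)\to M$ be a non-zero equivariant homomorphism to a simple module. Then $f$ kills $G(J^0)$. Unless $(n,q)=(1,2)$ and $M$ is trivial, we have $M\cong L$ and $f=(1\otimes\lambda)\theta$ for a $k$-linear form $\lambda$ on $\mathfrak m/J^0$.*

**c)** *The homomorphism $(1\otimes\lambda)\theta$ is extendable iff $\lambda$ kills $J/J^0$.*

*Proof:* **a)** On row vectors consider the quadratic form $Q=z_1z_2+\dots+z_{2n-1}z_{2n}$. If $(n,q)=(1,2)$, take $Q=z_1^2+z_1z_2+z_2^2$ instead. In both cases the polar form of $Q$ is $\omega+2\sigma$, with $\sigma$ an integral bilinear form.

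Let $\epsilon_1,\dots,\epsilon_{2n}$ be the standard rows. For $g\in G(R)$, let $D(g)$ be the column with entries $D(g)_j=Q(\epsilon_jg)-Q(\epsilon_j)$. Since $g$ preserves $\omega$,
$$Q(zg)-Q(z)=\sum_jz_j^2D(g)_j+2\sum_{j<j'}z_jz_{j'}\big(\sigma(\epsilon_jg,\epsilon_{j'}g)-\sigma(\epsilon_j,\epsilon_{j'})\big).$$
Apply this to the rows $z$ of a second element $g'$. If $g$ or $g'$ lies in $G(\mathfrak m)$, the last sum lies in $\mathfrak m$. So in that case
$$D(g'g)\equiv D(g')+g'^{(2)}D(g)\pmod{2\mathfrak m}.\tag{8}$$

If $g'\in G(\mathfrak m)$, then $g'^{(2)}\equiv1$ modulo $\mathfrak m^{[2]}+2\mathfrak m$. If moreover $(n,q)=(1,2)$, the entries of every $D(g)$ lie in $\mathfrak m$, because $Q$ equals $1$ on all non-zero vectors of $\mathbb F_2^2$. So in all cases
$$D(g'g)\equiv D(g')+D(g)\pmod{J^0}\qquad(g'\in G(\mathfrak m),\ g\in G(R)).\tag{9}$$
Hence $D$ induces a homomorphism $G(\mathfrak m)\to L\otimes\mathfrak m/J^0$.

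For $\xi\in G(\mathfrak m)$ write $g\xi=\xi'g$. Applying (8) to the left side and (9) to the right side gives $D(\xi')\equiv g^{(2)}D(\xi)$. For $r\in R$, multiplication by $r^2$ on $\mathfrak m/J^0$ depends only on $r$ mod $\mathfrak m$. So the homomorphism is equivariant.

It sends $x(a)$ to $v\otimes a$ for the first form $Q$, and to $v\otimes(a+a^2)$ for the second. In the second case $a\mapsto a+a^2$ is an $\mathbb F_2$-linear automorphism of $\mathfrak m/J^0$, and we compose with its inverse. This defines $\theta$. The last assertion follows from 5.1.1.

**b)** The map $a\mapsto f(x(a))$ is additive on $\mathfrak m$ and kills $2\mathfrak m$. For $s\in\mathfrak m$ the element $h(1+s)$ acts trivially on $M$, so $f(x((1+s)^2a))=f(x(a))$. Hence $f$ kills $x(\mathfrak m\,\mathfrak m^{[2]}+2\mathfrak m)$. By 5.1.1, this proves the first assertion when $(n,q)=(1,2)$.

From now on we exclude the case where $(n,q)=(1,2)$ and $M$ is trivial. The last group $G(\mathfrak m^j)$ on which $f$ is non-zero exhibits $M$ as a quotient of $\mathfrak g$. So we can take $M=L$, by 3.2.

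Since $x(a)$ commutes with $U(R)$, we have $f(x(a))=\lambda(a)v$ for an additive map $\lambda:\mathfrak m\to k$. By conjugation, $f(y(a))=\lambda(a)v'$, and $\lambda(u^2a)=\bar u^2\lambda(a)$ for $u\in R^*$. Teichmüller representatives are squares, so $\lambda$ is $W$-linear.

For $u=1+a$ we have $\lambda(a/u)=\lambda(au)=\lambda(a)+\lambda(a^2)$. The left side of (7) is sent by $f$ to $\lambda(a)(v+v')$. Therefore
$$f(h(u))=\lambda(a^2)(v+v').$$

If $q>2$, choose $t\in R^*$ with $\bar t\ne1$. The element $h(t)$ commutes with $h(u)$ and moves $v+v'$. So $\lambda(a^2)=0$.

If $n\ge2$, let $h_2,v_2,v_2'$ be the corresponding objects for the second plane. Then
$$f(h(u)h_2(u))=\lambda(a^2)(v+v'+v_2+v_2').$$
The element $x_{\varepsilon_1-\varepsilon_2}(1)$ commutes with $h(u)h_2(u)$ and moves $v+v'+v_2+v_2'$. Again $\lambda(a^2)=0$.

So $\lambda$ kills $J^0$ in all cases, and $f=(1\otimes\lambda)\theta$ by 5.1.1.

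**c)** Choose $s\ge2$ such that $W\to R$ factors through $W_s$. The pull back of $(1\otimes\lambda)\theta$ to $G(2W_s)$ agrees with $\lambda(2)\pi$ on $x(2W_s)$. By 5.1.1 they agree everywhere. By naturality,
$$o((1\otimes\lambda)\theta)=\lambda(2)\,\bar\gamma_G,$$
and we conclude by 4.1. ∎

For a symplectic factor $G_i$ of a general group $G$, we apply this over $R_i:=R\otimes_WW(k_i)$. The ideal $J$ of $R_i$ is $J_iR_i$. So $\theta$ modulo $J$ has values in $L_i\otimes_k\mathfrak m/J_i$. This is the map $\theta_i$ of §1. Note that such an index $i$ lies in $S$.

**5.2. Groups without symplectic factors.** Assume that $G$ has no symplectic factor. For $i\in S$, use $\tilde\pi_i$ from 3.3.1 to define $\theta_i$ as the composite
$$G(\mathfrak m)\to\mathfrak g\otimes_k\mathfrak m/\mathfrak m^2\to L_i\otimes_k\mathfrak m/J_i .$$
It maps $G(I)$ onto $L_i\otimes(I+J_i)/J_i$.

**5.2.1. Proposition.** *Up to isomorphism of the target, the extendable homomorphisms from $G(\mathfrak m)$ to simple modules are:*

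**a)** *the homomorphisms to $\mathbb F_p$ that factor through $\delta$;*

**b)** *the maps $(1\otimes\lambda)\theta_i:G(\mathfrak m)\to L_i$, where $i\in S$ and $\lambda:\mathfrak m/J_i\to k_i$ is $k$-linear.*

*Proof:* Let $f:G(\mathfrak m)\to M$ be a non-zero equivariant homomorphism to a simple module. Put $E:=\mathfrak m/\mathfrak m^2$.

The group $G$ acts on $G^{sc}$ by conjugation. We have $[\mathfrak g,\mathfrak g^{sc}]=\mathfrak g^{sc}$, because all $d\alpha$ are non-zero (2.3) and the $h_\alpha$ span $\mathfrak t^{sc}$ over $\bar k$. So for $j\ge2$ the group $G(\mathfrak m^j)'$ is generated modulo $G(\mathfrak m^{j+1})'$ by commutators of elements of $G(\mathfrak m)$. Hence $f$ kills $G(\mathfrak m^2)'$, and it induces a map $\mathfrak g^{sc}\otimes_kE\to M$.

The submodule $M^{G^{sc}(k)}$ is $M$ or $0$. We treat the two possibilities in turn.

*Case 1: $G^{sc}(k)$ acts trivially on $M$.* By 3.2, $f$ kills $\mathfrak g_i\otimes E$ unless $G_i=SL_2$ and $q_i=2$. For such a factor, the root $\alpha:T\to\mathbb G_m$ is defined over $R$ and is smooth. So each $x_\alpha(a)$ with $a\in\mathfrak m$ is the commutator of an element of $T(\mathfrak m)$ with $x_\alpha(1)$, and is therefore killed by $f$. By 5.1.1, $f$ kills $\mathfrak g_i\otimes E$ in this case too.

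Thus $f$ factors through $G(\mathfrak m)/G(\mathfrak m)'=T(\mathfrak m)/\mathrm{Im}\,T^{sc}(\mathfrak m)$. By (1), $G(R)$ acts trivially on this group. So $f$ is as in a). Every map as in a) is extendable, since $\delta$ is defined on all of $G(R)$.

*Case 2: $M^{G^{sc}(k)}=0$.* By (1), if $f$ kills $G(I)'$, then $f(G(I))$ consists of fixed vectors and hence is zero. Taking $I=\mathfrak m^2$, we see that $f$ factors through $\mathfrak g\otimes E$. Taking $I=\mathfrak m$, we see that $f$ is non-zero on some $\mathfrak g_i\otimes E$.

Then $M$ is a quotient of $\mathfrak g_i\otimes E$, so the groups $G_j(k_j)$ with $j\ne i$ act trivially on it. By Clifford's theorem, $M$ is a semisimple $G_i(k_i)$-module, and it has no non-zero fixed vector. So $f$ kills $\mathfrak g_j\otimes E$ for $j\ne i$. By 3.2, on $\mathfrak g_i\otimes E$ it factors through $L_i\otimes_kE$. Hence $M\cong L_i$.

The endomorphism ring of $L_i$ is $k_i$. So on $\mathfrak g^{sc}\otimes E$ we have $f=\pi_i\otimes\lambda$, for a non-zero $k$-linear map $\lambda:E\to k_i$. Choose $a\in E$ with $\lambda(a)\neq0$. Then $Z\mapsto\lambda(a)^{-1}f(Z\otimes a)$ is an extension of $\pi_i$. By 3.3 and 3.3.1, we get $i\in S$ and $f=\tilde\pi_i\otimes\lambda$.

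It remains to compute $o(f)$. Consider the maps
$$H^2(G(k),L_i)\longrightarrow H^2(G^{sc}(k),L_i)\longleftarrow H^2(G_i(k_i),L_i).$$
The first is injective because the kernel and cokernel of $G^{sc}(k)\to G(k)$ have order prime to $p$. The second is injective because $G_i(k_i)$ is a direct factor of $G^{sc}(k)$.

Pull $f$ back along $G^{sc}(W_s)\to G(R)$, with $s$ large. By naturality, $o(f)$ and $\lambda(p)\bar\gamma_{G_i}$ have the same image in the middle group. By 4.1, $f$ is extendable iff $\lambda(p)=0$ or $G_i$ is exceptional. This says exactly that $\lambda$ kills $J_i/\mathfrak m^2$. ∎

**5.3. Proofs of 1.3 and 1.4.** Write $G$ as a product, as in 2.3. Let $f$ be an equivariant homomorphism from $G(\mathfrak m)$ to a simple module $M$. If $f$ is non-zero on one factor, then all other factors act trivially on $M$. So when $M$ is non-trivial, $f$ comes from a single factor. In all cases, $f$ is extendable iff its restrictions to the factors are.

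By 5.1.2 and 5.2.1, the extendable homomorphisms to simple modules are therefore the restrictions of the homomorphisms $G(R)\to\mathbb F_p$ and the maps $(1\otimes\lambda)\theta_i$, with $i\in S$ and $\lambda\in\mathrm{Hom}_k(\mathfrak m/J_i,k_i)$. Lemma 2.2.1 now gives the description of $\mathrm{Frat}(G(R))\cap G(\mathfrak m)$ in 1.4.

Let $K$ be a proper subgroup surjecting onto $G(k)$. It lies in the zero set of a cocycle $c$ as in 2.2.1. Either $c$ is a non-zero homomorphism to $\mathbb F_p$, or some non-zero $(1\otimes\lambda)\theta_i$ kills $K\cap G(\mathfrak m)$. So $K$ violates one of the conditions of 1.4. These conditions clearly hold for $K=G(R)$. This proves 1.4.

An ideal $I$ is detecting iff all extendable homomorphisms to simple modules kill $G(I)$. This can be tested on each factor.

For a symplectic factor, 5.1.2 shows that the condition is $IR_i\subset J_iR_i$, that is, $I\subset J_i$. Here a trivial module occurs only for $SL_2$ with $q_i=2$, where $J=J^0$, so it imposes nothing more. Condition 1.3 b) is automatic for such a factor.

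Now assume that $G$ has no symplectic factor. By 5.2.1, $I$ is detecting iff 1.3 b) holds and $I\subset J_i$ for all $i\in S$. If $\mathfrak t^{sc}\to\mathfrak t$ is surjective, then $\mathfrak g^{sc}\to\mathfrak g$ is bijective, and $S$ contains all indices by 3.3.1. If it is not surjective, reduce 1.3 b) modulo $\mathfrak m^2$. The $p$-th powers in $T(\mathfrak m)$ become trivial, so
$$\mathrm{Coker}(\mathfrak t^{sc}\to\mathfrak t)\otimes_k(I+\mathfrak m^2)/\mathfrak m^2=0 .$$
Thus 1.3 b) already implies $I\subset\mathfrak m^2\subset J_i$ for all $i$. This proves 1.3. ∎

## References

[1] E. Abe, *Chevalley groups over local rings*, Tôhoku Math. J. **21**, 474–494 (1969)

[2] S. Arias-de-Reyna and G. Böckle, *Deformation rings and images of Galois representations*, arXiv:2107.03114

[3] N. Boston, Appendix to B. Mazur and A. Wiles, *On $p$-adic analytic families of Galois representations*, Compositio Math. **59**, 231–264 (1986)

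[4] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4–6, Hermann, 1968

[5] M. Demazure, A. Grothendieck et al., *Schémas en groupes*, LNM **151–153**, Springer, 1970

[6] A. Detinko, D. L. Flannery and A. Hulpke, *Zariski density and computing in arithmetic groups*, Math. Comp. **87**, 967–986 (2018)

[7] D. Gorenstein, R. Lyons and R. Solomon, *The classification of the finite simple groups, Number 3*, Math. Surveys Monogr. **40**, A. M. S., 1998

[8] B. Gross, *Groups over $\mathbb Z$*, Invent. Math. **124**, 263–279 (1996)

[9] G. Hiss, *Die adjungierten Darstellungen der Chevalley-Gruppen*, Arch. Math. **42**, 408–416 (1984)

[10] J. E. Humphreys, *Conjugacy classes in semisimple algebraic groups*, Math. Surveys Monogr. **43**, A. M. S., 1995

[11] J. Igusa, *On the graded ring of theta-constants*, Amer. J. Math. **86**, 219–246 (1964)

[12] A. Landesman, A. Swaminathan, J. Tao and Y. Xu, *Lifting subgroups of symplectic groups over $\mathbb Z/\ell\mathbb Z$*, arXiv:1607.04698

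[13] J. Manoharmayum, *A structure theorem for subgroups of $GL_n$ over complete local Noetherian rings with large residual image*, arXiv:1304.1196

[14] E. M. Rains, *The monodromy of cyclic Pryms*, arXiv:2512.19597

[15] J.-P. Serre, *Abelian $l$-adic representations and elliptic curves*, Addison–Wesley, 1989

[16] R. Steinberg, *Representations of algebraic groups*, Nagoya Math. J. **22**, 33–56 (1963)

[17] A. Vasiu, *Surjectivity criteria for $p$-adic representations, Part I*, Manuscripta Math. **112**, 325–355 (2003)

[18] A. Vasiu, *Surjectivity criteria for $p$-adic representations, Part II*, arXiv:math/0307097

[19] T. Weigel, *On the profinite completion of arithmetic groups of split type*, in Lois d'algèbres et variétés algébriques (Colmar, 1991), Travaux en Cours **50**, Hermann, 1996, pp. 79–101
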